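\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{Products of cyclic conjugacy classes in finite symplectic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $2n\ge 6$ and $(2n,q)\ne(6,2)$. We show that every element of $\Sp(2n,q)$
which is not, up to sign, the identity or a transvection is a product of two
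cyclic elements with arbitrarily prescribed palindromic characteristic
polynomials. We determine the product of any two cyclic conjugacy classes without
eigenvalues $\pm1$. For these groups, this removes the hyperbolicity hypothesis from
a theorem of Nielsen and extends a theorem of Gow from semisimple to arbitrary
elements. It also classifies the regular semisimple classes of $\Sp(2n,q)$ whose
image in $\PSp(2n,q)$ has covering number 2.
\end{abstract}

\maketitle

\section{Introduction}

According to Thompson's conjecture, every finite nonabelian simple group is the
square of one of its conjugacy classes. After the work of Ellers and Gordeev
\cite{EG} and the asymptotic solution of Larsen and Tiep \cite{LT}, the remaining
groups were treated by Liao, Wang and Zhang \cite{LWZ}. This supplies one suitable
class in each group. We ask instead for the product of two \emph{given} classes
$\Omega_1,\Omega_2$ of $\Sp(2n,K)$. The closest earlier results are the following.
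\begin{enumerate}
\item Let $K$ be any field and $2n\ge6$. If both classes are cyclic and strictly
hyperbolic (no irreducible factor of the characteristic polynomial is
self-reciprocal), then $\Omega_1\Omega_2$ contains every nonscalar element
(Nielsen \cite[Theorem 1.1]{N}).
\item If $K$ is finite and both classes are regular semisimple, then
$\Omega_1\Omega_2$ contains every nonscalar \emph{semisimple} element
(Gow \cite[Theorem 2]{Gow}, see also \cite[Lemma 5.1]{GT}).
\item If $K$ is finite, the square of a regular semisimple class whose
characteristic polynomial has boundedly many irreducible factors contains every
element of sufficiently large support (Larsen, Taylor and Tiep \cite{LTT}).
\end{enumerate}
For cyclic classes of linear groups, see Lev \cite{Lev}, B\"unger and Nielsen
\cite{BN}, and Sheinfeld \cite{Sh}.

Unless otherwise stated, we assume that
\[
K=\GF(q),\qquad 2n\ge6,\qquad (2n,q)\ne(6,2).
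\]
A polynomial $p$ of degree $2n$ is \emph{palindromic} if it is monic and
$p(z)=z^{2n}p(z^{-1})$. These are the characteristic polynomials occurring in
$\Sp(2n,K)$.

\begin{theorem}\label{thm1}
Let $M\in\Sp(2n,K)$ with $\rank(M-1)\ge2$ and $\rank(M+1)\ge2$. Let $p_1,p_2$ be
palindromic of degree $2n$. Then $M$ is a product of two cyclic elements of
$\Sp(2n,K)$ with characteristic polynomials $p_1$ and $p_2$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $\Omega_1,\Omega_2$ be cyclic conjugacy classes of $\Sp(2n,K)$ without
eigenvalues $\pm1$, with characteristic polynomials $p_1,p_2$.
\begin{enumerate}
\item $\Omega_1\Omega_2$ contains every $M$ with $\rank(M-1)\ge2$ and
$\rank(M+1)\ge2$.
\item $\Omega_1\Omega_2$ contains all transvections or none. It contains them if and
only if both of the following hold.
\begin{enumerate}
\item If a self-reciprocal irreducible polynomial has different multiplicities in
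$p_1$ and $p_2$, then the smaller multiplicity is even.
\item If $p_1=p_2$, then $p_1$ has an irreducible factor which is repeated or not
self-reciprocal. For $q=2$, the factor $z^2+z+1$ with multiplicity exactly $2$
does not count.
\end{enumerate}
\end{enumerate}
\end{theorem}

Such a class is determined by its characteristic polynomial (see (F1) below), and
it equals its inverse. So Theorem \ref{thm2}, applied to $\Omega_2$ and to
$-\Omega_2$, describes $\Omega_1\Omega_2$ completely. Conditions (a) and (b) hold as
soon as \emph{one} of the classes is strictly hyperbolic.

A class is regular semisimple if its characteristic polynomial is squarefree. We
call it \emph{elliptic} if, in addition, all irreducible factors are self-reciprocal.

\begin{corollary}
Let $\Omega_1,\Omega_2,\Omega$ be regular semisimple classes of $\Sp(2n,K)$.
\begin{enumerate}
\item A nonscalar $M$ lies outside $\Omega_1\Omega_2$ if and only if $\Omega_1$ is
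elliptic and, for some $\epsilon=\pm1$, $\Omega_2=\epsilon\Omega_1$ and $\epsilon M$ is a
transvection.
\item The square of the image of $\Omega$ is $\PSp(2n,K)$ if and only if $\Omega$ is
not elliptic or $\Omega\ne-\Omega$.
\end{enumerate}
\end{corollary}

\begin{proof}
Eigenvalues $\pm1$ have even multiplicity, so they do not occur. Condition (a) is
automatic, and (b) fails only for two equal elliptic classes. This gives (1). Since
$1\in\Omega^2$, (2) follows.
\end{proof}

Three of the hypotheses of Theorem \ref{thm2}(1) cannot simply be dropped.

\begin{example}\label{ex}
\mbox{}
\begin{enumerate}
\item Nielsen \cite[Example 1.2]{N} gives two cyclic strictly hyperbolic classes of
$\Sp(4,5)$ whose product contains no involution.
\item Over $\mathbb R$, let $\Omega$ be the class of an orthogonal sum $X$ of plane
rotations through distinct angles in $(0,\pi)$, oriented so that $f(v,Xv)>0$ for
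$v\neq0$, where $f$ is the symplectic form. No element of $\Omega^2$ fixes a vector
$v\ne0$, since $XYv=v$ with $X,Y\in\Omega$ gives $f(v,Yv)=f(Xv,v)<0$.
\item For odd $q$, the product of any two regular unipotent classes misses some $M$
with $\rank(M-1)=2$. This is proved in \S\ref{sec-ex}.
\end{enumerate}
\end{example}

We do not settle the group $\Sp(6,2)$, the exact exceptions in dimension 4, or the
individual classes with eigenvalues $\pm1$. Nor do we know whether Theorem
\ref{thm1} holds over infinite fields. For those fields, and for the excluded small
groups, Nielsen's theorem is not superseded.

\medskip
The proof rests on two auxiliary results. Call $M$ \emph{universal} if the
conclusion of Theorem \ref{thm1} holds for all $p_1,p_2$. This property is invariant
under conjugation and under $M\mapsto-M$. A \emph{reflection} is a linear involution
$N$ with $\rank(N-1)=1$, in any characteristic. A linear map $N$ is \emph{special} if
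$N$ or $-N$ is the identity or a reflection. A \emph{frame of length $t$} for $M$ is a
Lagrangian subspace
\[
L=\spn{v,Mv,\dots,M^{t-1}v}\oplus R,\qquad MR=R,\quad \dim R=n-t,
\]
such that $M^tv\notin L$ if $t>0$.

\begin{lemma}\label{lemA}
Let $M$ have a frame as above. Then $M$ is universal if
\begin{enumerate}
\item $t\ge2$, or
\item $t\le1$ and $M|_R$ is not special, or
\item $t=1$, $M|_R$ is a reflection, and $M$ is irreducible on $R^\perp/R$, or
\item $t=0$, $M|_R$ is a reflection, and $\rank(M-1)\ge3$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lemB}
If $\rank(M-1)=2$, then $M$ is universal.
\end{lemma}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}(1)]
By (F1) it suffices to prove Theorem \ref{thm1}. By Lemma \ref{lemB} we may assume
that both ranks are at least 3. Let $R$ be a maximal $M$-invariant totally isotropic
subspace. By Lemma \ref{frames} it belongs to a frame of some length $t$, and $M$ has
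no eigenvector in $R^\perp/R$. By Lemma \ref{lemA} and a change of sign, we may assume
that $t\le1$ and $M|_R=1$. The underlying space is then $V_0\perp V_1$, where $V_1$ is
the generalized $1$-eigenspace and $\dim V_0=2t$. Here $R$ is Lagrangian in $V_1$ and
$(M-1)V_1\subseteq R$.

Suppose that $Mw\ne w$ and $f(w,Mw)=0$ for some $w\in V_1$. Then
$(R\cap w^\perp)+\spn w$ is another maximal invariant totally isotropic subspace,
and $M$ acts on it as a transvection. This map is nonspecial for odd $q$ and a
reflection for even $q$, so Lemma \ref{lemA} applies. If $t=0$, such a $w$ exists,
because $f(w,Mw)$ is a quadratic form on $V_1/\ker(M-1)$, which has dimension at
least 3.

In the remaining case $t=1$, and there is $w\in V_1$ with $f(w,Mw)\ne0$. The
quadratic form $f(v_0,Mv_0)$ on $V_0$ is anisotropic, so it takes the value
$-f(w,Mw)$ at some $v_0\ne0$. Put $v=v_0+w$. Then
$L=\spn{v,Mv}\oplus(R\cap w^\perp)$ is Lagrangian and $L\cap V_1\subseteq R$. If
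$\chi_0$ is the characteristic polynomial of $M|_{V_0}$, then
$\chi_0(M)v=\chi_0(M)w\in V_1\setminus R$. Hence $M^2v\notin L$, and $L$ is a frame of
length 2.
\end{proof}

As in \cite{BN} and \cite{N}, we exploit the fact that the characteristic polynomial
of a suitable cyclic matrix depends linearly on a free block. The shift bases of
\S\ref{sec-shift} are a concrete version of Steinberg's cross-section \cite{St}.
Here one block has to control two polynomials at once, and the obstruction is a
space of invariant quadratic forms. Section \ref{sec-small}, which proves Lemma
\ref{lemB} and Theorem \ref{thm2}(2), uses Wall's parametrization of isometries
\cite{W} and the standard realization of a rational matrix function as a transfer
function. The rank one case is related to Levelt's description of hypergeometric
groups, see \cite{BH}.

\section{Preliminaries}

\subsection{Notations}
Let $(V,f)$ be a symplectic space of dimension $2n$. Maps act on the left, and
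$\chi_X$ is the characteristic polynomial of $X$. For a quadratic form $g$ we write
$g(a,b)=g(a+b)-g(a)-g(b)$. The map $c\mapsto\psi(c)e$ is denoted by $e\otimes\psi$. We
use Witt's extension theorem and the following facts on finite fields.
\begin{enumerate}
\item[(F1)] Two symplectic maps without eigenvalues $\pm1$ are conjugate in $\Sp(V)$
if they are similar \cite{W}.
\item[(F2)] A quadratic polynomial on $K^2$ whose quadratic part has nondegenerate
polar form takes every value. (Complete the square.)
\item[(F3)] If $\eta$ is a nontrivial additive character of $\GF(Q)$ and $a\ne0$,
then $|\sum_{u\ne0}\eta(au+b/u)|\le2\sqrt Q$ (Weil, see \cite[Theorem 5.45]{LN}).
\end{enumerate}

Let $\Sigma(L)$ be the space of symmetric tensors in $L\otimes L$. It is spanned by
the tensors $a^2=a\otimes a$, and we put $a\circ b=a\otimes b+b\otimes a$. Its dual is
the space of quadratic forms on $L$, with $\spn{a^2,g}=g(a)$ and
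$\spn{a\circ b,g}=g(a,b)$.

If $L\subseteq V$ is totally isotropic and $S=\sum a_i\otimes b_i\in\Sigma(L)$, define
$u(S)\in\Sp(V)$ by $u(S)x=x+\sum f(a_i,x)b_i$. For Lagrangian $L$, the map $u$ is an
isomorphism from $\Sigma(L)$ onto the pointwise stabilizer of $L$. We have
$Xu(S)X^{-1}=u(XS)$, where $X$ acts on both tensor factors. For $a,b\in h^\perp$,
\begin{equation}\label{heis}
u(a\circ h)\,u(b\circ h)=u\bigl((a+b)\circ h+f(a,b)h^2\bigr).
\end{equation}

\subsection{Shift bases}\label{sec-shift}
Let $H$ be a hyperplane of an $n$-dimensional space $L$, and let $\xi:H\to L$ be
linear. A \emph{shift basis} is a basis $x_0,\dots,x_{n-1}$ of $L$ with
$H=\spn{x_0,\dots,x_{n-2}}$ and $\xi x_i=x_{i+1}$. Conversely, every ordered basis
defines such a pair $(H,\xi)$.

A shift basis exists if $\xi-\alpha$ is injective on $H\otimes\bar K$ for all
$\alpha\in\bar K$. Indeed, put $L_0=L$ and $L_{k+1}=\{h\in H:\xi h\in L_k\}$. No nonzero
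subspace of $H$ is $\xi$-invariant, so the dimensions drop by exactly one until they
reach zero. Take $0\ne x_0\in L_{n-1}$.

A quadratic form $g$ on $L$ is \emph{$\xi$-invariant} if $g(\xi h)=g(h)$ for all
$h\in H$. This means that
\[
g(x_i)=g_0,\qquad g(x_i,x_j)=g_{|i-j|}\quad(i\ne j)
\]
for scalars $g_0,\dots,g_{n-1}$. Put
$\tau(\sum S_{ij}x_i\otimes x_j)=\sum S_{ij}z^{i-j}$. Then $\tau$ maps $\Sigma(L)$ onto
the space $\Lambda$ spanned by $1$ and the $z^k+z^{-k}$ with $0<k<n$. The functionals
factoring through $\tau$ are exactly the $\xi$-invariant forms. Any two palindromic
polynomials of degree $2n$ differ by an element of $z^n\Lambda$.

\begin{lemma}\label{linear}
Let $L$ be Lagrangian and $X\in\Sp(V)$ with $XH\subseteq L\ne XL$. Suppose that $X|_H$
has a shift basis. Then $\lambda=f(x_0,X^nx_0)\neq0$. For $S,S'\in\Sigma(L)$, the map
$u(S)Xu(S')$ is cyclic with characteristic polynomial
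$\chi_X-\lambda z^n\tau(S+S')$.
\end{lemma}

\begin{proof}
After conjugation we may assume that $S'=0$. Put $m_k=f(x_0,X^kx_0)$, so $m_k=0$ for
$|k|<n$. The vector $X^nx_0\notin L$ is orthogonal to $x_1,\dots,x_{n-1}$, so
$\lambda=m_n\ne0$. Hence the Gram matrix of $x_0,Xx_0,\dots,X^{2n-1}x_0$ is nonsingular,
and $X$ is cyclic. The same applies to $u(S)X$.

By the Cayley--Hamilton theorem, $\sum_{k\ge0}m_kz^k=\lambda z^n/\chi_X$. Therefore
\[
W_{ij}:=f\bigl(x_i,zX(1-zX)^{-1}x_j\bigr)=\sum_{k\ge1}m_{k+j-i}z^k
=z^{i-j}\lambda z^n/\chi_X .
\]
The matrix $W$ has rank one. So
$\det(1-zu(S)X)=\chi_X\det(1-SW)=\chi_X-\lambda z^n\tau(S)$.
\end{proof}

\begin{lemma}\label{frames}
Every maximal $M$-invariant totally isotropic subspace $R$ belongs to a frame.
\end{lemma}

\begin{proof}
Let $\dim R^\perp/R=2t>0$. The map $\bar M$ induced on $R^\perp/R$ has no nonzero
invariant totally isotropic subspace. So it is an orthogonal sum of irreducible maps
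and has no eigenvalue $\pm1$. If two summands were similar, their sum would have an
invariant Lagrangian by (F1). Thus $\bar M$ is cyclic. Lemma \ref{linear}, which holds
in every dimension, gives a cyclic map with characteristic polynomial
$\chi_{\bar M}$ and a shift basis. By (F1), $\bar M$ has a shift basis too. Lift its
first vector to $v\in R^\perp$.
\end{proof}

\subsection{A criterion for universality}
Let $N:H\to L$ be injective. We call $\xi:H\to L$ \emph{admissible} for $N$ if
$\xi-\alpha$ and $\xi-\alpha N$ are injective on $H\otimes\bar K$ for all
$\alpha\in\bar K$.

Now let $M\in\Sp(V)$, let $L$ be Lagrangian with $MH\subseteq L$, and let $\xi$ be
admissible for $M|_H$. Define
\begin{align*}
\cO&=\{g:\ g\text{ is $\xi$-invariant, and }g(Mc)=g(c)\text{ for }c\in L\cap M^{-1}L\},\\
\cS&=\{S\in\Sigma(L):\ u(S)M\text{ is conjugate to }M\}.
\end{align*}
The plane $H^\perp/H$ has at least three lines. So there is a Lagrangian
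$L^*=H\oplus\spn{v_2}$ different from $L$ and from $M^{-1}L$. Choose any
$a\in L\setminus\xi H$.

If $ML\ne L$, choose $v_3\in M^{-1}L$ with $v_1:=v_2+v_3\in L$. Then $v_1,v_3\notin H$ and
$\kappa:=f(v_2,v_3)\ne0$. For $h\in H$ and $g\in\cO$ put
\begin{equation}\label{Phi}
\Phi_h(g)=g(a,\xi h)+g(Mv_3,Mh)-g(v_1,h)-\kappa g(h).
\end{equation}
If $ML=L$, put $\Phi_h=0$.

\begin{lemma}\label{crit}
Suppose that every linear functional on $\cO$ has the form
$g\mapsto\Phi_h(g)-\spn{S,g}$ with $h\in H$ and $S\in\cS$. Then $M$ is universal. In
particular, this holds if $\cO=0$.
\end{lemma}

\begin{proof}
Choose $X\in\Sp(V)$ with $X|_H=\xi$ and $Xv_2=a$, and put $Y=XM^{-1}$. Then
$X^{-1}L=L^*\ne L$ and $Y^{-1}L=ML^*\neq L$. Lemma \ref{linear} applies to $X$ with the
hyperplane $H$, and to $Y$ with the hyperplane $MH$. Denote the resulting data by
$\lambda_X,\tau_X$ and $\lambda_Y,\tau_Y$.

Let $S\in\cS$, $T\in\Sigma(L\cap M^{-1}L)$, $U\in\Sigma(L)$ and $h\in H$. If $ML=L$, take
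$h=0$ and omit the terms involving it. Put
\[
X'=u(U-v_1\circ h)\,X\,u(v_1\circ h),\qquad M'=u(-T)\,u(S)M\,u(T).
\]
Then $M'=u(S+MT-T)M$ is conjugate to $M$. By \eqref{heis},
$u(v_1\circ h)=u(v_2\circ h-\kappa h^2)\,u(v_3\circ h)$. Hence $Y':=X'M'^{-1}$ equals
\[
u\bigl(U-v_1\circ h+a\circ\xi h-\kappa(\xi h)^2\bigr)\;Y\;
u\bigl(Mv_3\circ Mh-S+T-MT\bigr).
\]
All these tensors lie in $\Sigma(L)$. So $X'$ and $Y'$ are cyclic, and
\[
\chi_{X'}=\chi_X-\lambda_Xz^n\tau_X(U),\qquad
\chi_{Y'}=\chi_Y-\lambda_Yz^n\tau_Y(U+T-MT+\Delta),
\]
where $\Delta$ depends only on $(h,S)$, and $\spn{\Delta,g}=\Phi_h(g)-\spn{S,g}$ for
$g\in\cO$.

Consider the linear map $(U,T)\mapsto(\tau_X(U),\tau_Y(U+T-MT))\in\Lambda\times\Lambda$.
A functional on $\Lambda\times\Lambda$ is a pair $(g',g)$ of forms invariant under
$X|_H$ and $Y|_{MH}$, respectively. It annihilates the image if and only if $g'=-g$
and $g\in\cO$. By hypothesis, $(0,\tau_Y(\Delta))$ therefore runs through all cosets of
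the image. So $\chi_{X'}$ and $\chi_{Y'}$ can be prescribed independently. Finally,
$M'=Y'^{-1}X'$ and $\chi_{Y'^{-1}}=\chi_{Y'}$.
\end{proof}

\section{Admissible maps}

\subsection{A chain and an invariant summand}

\begin{lemma}\label{chain}
Let $t\ge2$, $L=\spn{r_0,\dots,r_{t-1}}\oplus R$ and
$H=\spn{r_0,\dots,r_{t-2}}\oplus R$. Let $N:H\to L$ satisfy $Nr_i=r_{i+1}$ and $NR=R$. If
$t=2$, assume that $R\ne0$ and $N|_R\ne\pm1$. Then there is an admissible $\xi$ such
that no nonzero quadratic form is invariant under both $\xi$ and $N$. If $R\ne0$, all
$r_i$ lie in $\xi H$. If $R=0$, then $r_1\in\xi H$ and $r_0\notin\xi H$.
\end{lemma}

\begin{proof}
We construct $\xi$ in stages. At each stage we have a subspace $F$ and a hyperplane
$H_F$ of $F$ with $NH_F\subseteq F$, and an admissible map $\xi:H_F\to F$. Let $g$ be
invariant under $N$ and the final map $\xi$.

\emph{Step 1: the start.} If $t\ge3$, let $F=\spn{r_0,r_1,r_2}$, $H_F=\spn{r_0,r_1}$ and
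\[
\xi r_0=r_0-r_2,\qquad \xi r_1=r_0+r_1-r_2 .
\]
This is admissible: the vectors $(1-\alpha,0,-1)$, $(1,1-\alpha,-1)$ are always
independent, and so are $(1,-\alpha,-1)$, $(1,1,-1-\alpha)$. Invariance under $N$ gives
$g(r_0)=g(r_1)=g(r_2)$ and $g(\xi r_0,r_1)=0$. So $g(\xi r_1)=g(\xi r_0)+g(r_1)$, which
forces $g(r_i)=0$. Then $g(r_0,r_2)=-g(\xi r_0)=0$, and
$g(r_1,r_2)=g(r_0,r_1)=g(\xi r_0,\xi r_1)=0$. Thus $g|_F=0$.

If $t=2$, let $F=\spn{r_0,r_1}$, $H_F=\spn{r_0}$ and $\xi r_0=r_0+r_1$. This is
admissible, and $g(r_0)=g(r_1)=-g(r_0,r_1)$.

\emph{Step 2: adjoining $R$.} Decompose $R$ into $N$-cyclic subspaces, the first being
of dimension at least 2 unless $N|_R$ is scalar. We adjoin them one at a time to both
$F$ and $H_F$. Let $B$ be the next one, with basis $s_1,\dots,s_m$ such that
$Ns_{i+1}=s_i$. Choose $x\in F\setminus\xi H_F$ and $x'\in F\setminus(\xi-N)H_F$, and put
\[
\xi s_1=x,\qquad \xi s_2=s_1+x',\qquad \xi s_{i+1}=s_i+s_{i-1}\quad(2\le i<m).
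\]
If $t=2$ and $B$ is the first summand, take $x=r_1$ and $x'=r_0-r_1$.

To check admissibility, consider a kernel vector with $B$-component $s\ne0$. Modulo
$F$, the map $\xi$ is nilpotent on $B$ with kernel $\spn{s_1}$. For $\xi-\alpha$ this
gives $\alpha=0$ and $s\in\spn{s_1}$, contrary to the choice of $x$. Now consider
$\xi-\alpha N$ with $\alpha\ne0$. Only the image of $s_1$ involves $s_m$, so $s$ does not
involve $s_1$. Modulo $F$ we have $(\xi-\alpha N)s_{i+1}=(1-\alpha)s_i+s_{i-1}$, where
$s_0=0$. Hence $\alpha=1$ and $s\in\spn{s_2}$, contrary to the choice of $x'$.

\emph{Step 3: $g$ vanishes on the new vectors.} Put $F_i=F+\spn{s_1,\dots,s_i}$ and
$H'=H_F\oplus B$. Suppose that $g|_{F_{i-1}}=0$. Since $\xi$ maps $H'\cap F_i$ into
$F_{i-1}$, we get $g(s_i)=0$ and $g(s_i,H'\cap F_{i-1})=0$. Suppose also that there is a
vector
\begin{equation}\label{pivot}
h\in H'\quad\text{with}\quad \xi h\in H'\cap F_{i-1},\qquad Nh\in F_{i-1}\setminus H'.
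\end{equation}
Since $\xi N^{-1}s_i\in F_i$, we obtain
\[
g(Nh,s_i)=g(h,N^{-1}s_i)=g(\xi h,\xi N^{-1}s_i)=0 .
\]
Hence $g|_{F_i}=0$. If $t\ge3$, then $h=r_1-r_0$ satisfies \eqref{pivot} for all $B$ and
$i$, because $\xi h=r_1$ and $Nh=r_2-r_1$.

Let $t=2$, and let $N|_R$ be a scalar $c$ with $c^2\ne1$. For the first summand,
$g(s_1)=c^2g(s_1)$ gives $g(r_1)=g(s_1)=0$. So $g$ vanishes on $\spn{r_0,r_1}$. For each
summand we have $g(r_1,s_1)=c^{-1}g(r_0,s_1)$, and this replaces \eqref{pivot}.

Let $t=2$, and let the first summand have $m\ge2$. As $g(r_0+r_1,r_0-r_1)=0$,
\[
g(r_1,s_1)=g(r_0,s_2)=g(\xi r_0,\xi s_2)=g(r_0,s_1)+g(r_1,s_1).
\]
Thus $0=g(r_0,s_1)=g(r_0+r_1,r_1)=g(r_0)$, and $g$ vanishes on $\spn{r_0,r_1}$. Next,
$g(s_2)=g(s_1)=g(r_1)=0$, so $0=g(\xi s_2)=-g(s_1,r_1)$. Hence $g|_{F_1}=0$. The vector
$h=s_2+r_0$ has $\xi h=s_1+2r_0$ and $Nh=s_1+r_1$. It satisfies \eqref{pivot} at all
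later stages.

\emph{Step 4: the rest of the chain.} For $3\le k<t$, let
$F=\spn{r_0,\dots,r_{k-1}}\oplus R$ and $H_F=\spn{r_0,\dots,r_{k-2}}\oplus R$. We have
$\xi H_F\ne NH_F$, since otherwise $N^{-1}\xi$ would have an eigenvector in
$H_F\otimes\bar K$. So there is $d\in\xi H_F\setminus(\xi-N)H_F$. Put
$\xi r_{k-1}=r_k+d$. Comparing coefficients of $r_k$, a new kernel vector can occur
only for $\xi-N$, and the choice of $d$ excludes this. If $g|_F=0$, invariance gives
$g(r_k)=0$ and $g(r_k,NH_F)=g(r_k,\xi H_F)=0$. These two hyperplanes span $F$, so $g$
vanishes on $F+\spn{r_k}$.

Step 2 puts the initial space $F$ into $\xi H$, and Step 4 puts $r_k$ into $\xi H$. If
$R=0$, then $\xi H\cap\spn{r_0,r_1,r_2}=\spn{r_0-r_2,r_1}$. This proves the last
assertions.
\end{proof}

\subsection{Maps of the form $1+e\otimes\psi$}

\begin{lemma}\label{rankone}
Let $N=1+e\otimes\psi$, $\psi\ne0$, be injective and defined on $H$ or on $L$. A
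quadratic form $g$ is $N$-invariant if and only if $g(e,c)=-g(e)\psi(c)$ for all $c$ in
the domain of $N$. Every shift basis with $e=x_0$ or $e=x_{n-1}$ defines an admissible
$\xi$.
\end{lemma}

\begin{proof}
We have $g(Nc)-g(c)=\psi(c)\bigl(g(e,c)+g(e)\psi(c)\bigr)$. For the second assertion,
identify $x_i$ with $z^i$. Then $(\xi-\alpha N)h=(z-\alpha)h-\alpha\psi(h)e$. If this is
zero and $\alpha\ne0$, evaluation at $\alpha$ gives $\psi(h)=0$. In every case $h=0$.
\end{proof}

Such an $N\in\GL(L)$ is a reflection if and only if $\psi(e)=-2$.

\subsection{Nonspecial automorphisms}

\begin{lemma}\label{closed}
Let $N\in\GL(R)$ be nonspecial. Assume that $\dim R\ge3$, or that $\dim R=2$ and $q>2$.
Then there are a hyperplane $H_0$ and a map $\xi_0:H_0\to R$, admissible for $N|_{H_0}$,
such that no nonzero quadratic form is invariant under $\xi_0$ and under $N$ on all of
$R$. If $q=2$ and $\gamma$ is the functional with kernel $\xi_0H_0$, we can also
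arrange that $\ker(\gamma(N-1))\ne H_0$.
\end{lemma}

\begin{proof}
A scalar other than $\pm1$ preserves no nonzero form, so in this case any shift basis
will do. If $\pm N=1+e\otimes\psi$, take a shift basis with $x_0=e$. By Lemma
\ref{rankone}, an invariant $g$ has $(2+\psi(e))g_0=0$ and $g_k=-g_0\psi(x_k)$ for $k>0$.
So $g=0$. Neither case occurs for $q=2$.

Let $\dim R=2$, $R=\spn{r,Nr}$ and $\xi_0r=r+\beta Nr$ with $\beta\ne0$. This is
admissible, and an invariant $g$ has $g(Nr)=g(r)$ and $g(r,Nr)=-\beta g(r)$. Suppose
that such a $g\neq0$ exists for two values of $\beta$. Then $N$ preserves all forms with
$g(Nr)=g(r)$, in particular the product of the two coordinates. This forces $N^2r=r$,
so $N$ is a reflection, a contradiction.

In the remaining cases write $R=C\oplus R'$ with invariant summands, where $C$ is
cyclic of maximal dimension $t\ge2$. If $t=2$, then $R'\ne0$. Moreover
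$N|_{R'}\ne\epsilon$ for $\epsilon=\pm1$, since otherwise $\rank(N-\epsilon)=1$. So Lemma
\ref{chain} applies with $C=\spn{r_0,\dots,r_{t-1}}$. If $R'\neq0$, then $\gamma(N-1)$
vanishes on $C\not\subseteq H_0$. If $R'=0$, it does not vanish at $r_0\in H_0$.
\end{proof}

\section{Elements with a frame: Proof of Lemma \ref{lemA}}

In each case we apply Lemma \ref{crit} to the frame $L$. For $t\ge1$ we take
$H=L\cap M^{-1}L=\spn{v,\dots,M^{t-2}v}\oplus R$.

\subsection{The case $t\ge2$}
Lemma \ref{chain} gives $\cO=0$ unless $t=2$ and $M|_R=\pm1$. After a change of sign, we
then have $M|_H=1+e\otimes\psi$ with $e=Mv-v\notin H$ and $\psi\ne0$. Choose a shift basis
with $x_{n-1}=e$, such that $\psi(x_{n-2})=0$ for odd $q$ and $\psi(x_{n-2})=1$ for even
$q$. By Lemma \ref{rankone}, $\cO$ is spanned by the form $g$ with $g_0=1$ and
$g_k=-\psi(x_{n-1-k})$ for $k>0$. Its polar form is nondegenerate on
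$\spn{x_0,x_1}\subseteq H$. By \eqref{Phi} and (F2), $\Phi_h(g)$ takes every value. This
proves (1).

\subsection{The nonspecial case}
If $t=0$, Lemma \ref{closed} gives $\cO=0$.

Let $t=1$, so that $H=R$. For a shift basis with $x_{n-1}=v$, let $c_i$ be the coordinate
functions. The form $g'=c_0c_{n-1}$ is $\xi$-invariant and vanishes on $H$, so it lies
in $\cO$. By \eqref{Phi},
\begin{equation}\label{ell}
\ell(h):=\Phi_h(g')=\mu_2c_{n-2}(h)+\mu_3c_0(Mh)-\mu_1c_0(h).
\end{equation}
Here $\mu_1=c_{n-1}(v_1)$ and $\mu_3=c_{n-1}(Mv_3)$ are nonzero, and $\mu_2=c_0(a)$ is a
nonzero scalar at our disposal.

Now let $M|_R$ be nonspecial. Take a shift basis $x_0,\dots,x_{n-2}$ of $R$ for the map
$\xi_0$ of Lemma \ref{closed}, and append $v$. The resulting $\xi$ is admissible,
because the $v$-coordinate shows that kernel vectors lie in $H_0\otimes\bar K$. Every
form in $\cO$ vanishes on $R$, so $\cO=\spn{g'}$. If $q>2$, we can choose $\mu_2$ with
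$\ell\ne0$. If $q=2$, then $\ell=c_{n-2}+\gamma(M-1)\ne0$ by Lemma \ref{closed}. This
proves (2).

\subsection{Reflections, $t=1$}
Let $M|_R=1+e\otimes\psi$ with $\psi(e)=-2$. Since $M$ is irreducible on $R^\perp/R$, there
is an invariant plane $V_0$ with $R^\perp=V_0\perp R$. We may take $v\in V_0$. Let
$w\in V_0$ satisfy $Mw-w=v$. Then $\sigma:=f(w,Mw)\ne0$. For $r\in\ker\psi$, \eqref{heis}
gives
\[
u(-w\circ r)\,M\,u(w\circ r)=u(S_r)M,\qquad S_r=v\circ r-\sigma r^2 .
\]
Thus $S_r\in\cS$.

Take a shift basis with $x_0=e$ and $x_{n-1}=v$. By Lemma \ref{rankone} it is
admissible, and $\cO=\spn{g,g'}$, where $g_0=1$, $g_k=-\psi(x_k)$ for $0<k<n-1$, and
$g_{n-1}=0$. We must show that the two quantities
\[
\ell(h)-c_0(r),\qquad \Phi_h(g)-g(v,r)+\sigma g(r)
\]
can be prescribed independently. The first is linear in $(h,r)$. The second has
quadratic part $-\kappa g(h)+\sigma g(r)$.

For even $q$, choose the basis with $\psi(x_1)=1$, and let $r=se$. The first equation
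determines $s$ as an affine function of $h$. The second quantity becomes a quadratic
polynomial in $h$ with polar form $\kappa g(\cdot,\cdot)$, which is nondegenerate on
$\spn{x_0,x_1}$. Apply (F2).

For odd $q$, choose $x_1,\dots,x_{n-2}\in\ker\psi$, and let $r=sx_1$. Then
$g=\sum c_i^2$ and $c_0(r)=0$. By \eqref{ell}, $\ell=\mu_2c_{n-2}-(\mu_1+\mu_3)c_0\neq0$.
The vector $h^*=\mu_2x_0+(\mu_1+\mu_3)x_{n-2}$ lies in $\ker\ell$. We can choose $\mu_2\ne0$
with $g(h^*)=\mu_2^2+(\mu_1+\mu_3)^2\ne0$; for $q=3$ this is automatic. Solve the first
equation, then vary $h$ along $h^*$ and vary $s$. The quadratic part on this plane is
nondegenerate, so (F2) applies. This proves (3).

\subsection{Reflections, $t=0$}
Let $N=M|_L=1+e\otimes\psi$ with $\psi(e)=-2$. Fix a Lagrangian complement $L^-$ of $L$. For
$A\in\GL(L)$, let $\hat A\in\Sp(V)$ be the extension stabilizing $L^-$. Write
$M=u(S_0)\hat N$.

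For $w\in L^-\cap e^\perp$ put $\varphi=f(\cdot,w)|_L$ and $d=Mw-w$. Since $\hat Nw=w$, the
vector $d\in L$ is the contraction of $S_0$ with $\varphi$. We do not always have
$d\in\spn e$, as this would give $(M-1)e^\perp\subseteq\spn e$ and $\rank(M-1)\le2$. A
vector space is not a union of two proper subspaces, so we can choose $w$ with
$d\notin\spn e$ and $\varphi\notin\spn\psi$. Put $\sigma=\varphi(d)$.

If $\sigma=0$, then $L'=\ker\varphi+\spn w$ is an invariant Lagrangian with
$(M-1)L'=\spn{e,d}$, and $M$ induces a transvection on $L'/\spn e$. So $M|_{L'}$ is
nonspecial, and (2) applies.

Let $\sigma\ne0$. For $r\in\ker\psi$ with $\varphi(r)\ne-1$, the map $A=1+r\otimes\varphi$ is
invertible and commutes with $N$. Conjugating $M$ by $\hat A$ shows that
$AS_0-S_0=r\circ d+\sigma r^2$ lies in $\cS$. For a shift basis with $x_0=e$, Lemma
\ref{rankone} gives $\cO=\spn g$ with $g_0=1$ and $g_k=-\psi(x_k)$ for $k>0$. It remains to
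choose the basis so that
\[
\Psi(r)=g(r,d)+\sigma g(r)
\]
takes every value.

For odd $q$, take $0\ne r_0\in\ker\psi\cap\ker\varphi$. Then $e,r_0,d$ are independent.
Choose $x_1=r_0+e$ and $x_2\in(d+\spn e)\cap\ker\psi$. Then $g_1=2$ and $g_2=0$. So
$g(r_0)=g(r_0,e)=0$ and $g(r_0,d)=g_1-g_2=2$. Thus $\Psi(sr_0)=2s$.

For even $q$, let $x_0=e,x_1,\dots,x_{n-2}$ be a basis of $\ker\psi$, and let
$\psi(x_{n-1})=1$. Then $g(x_1,L)=0$, and
\[
\Psi(se+cx_1)=s\psi(d)+\sigma(s^2+c^2).
\]
For a given value and a given $s$ there is a unique solution $c$. If $n\ge4$, we can
choose $x_1\in\ker\varphi$, and then every $c$ is allowed. If $n=3$, at most one $c$ is
forbidden. It arises from at most two values of $s$, and $q\ge4$. This proves (4).
\qed

\section{Small rank: Proof of Lemma \ref{lemB} and Theorem \ref{thm2}(2)}
\label{sec-small}

\subsection{Transfer functions}
For $W:K^r\to V$ with columns $w_i$, put $W^\dagger x=(f(w_i,x))_i$. If
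$\omega\in\GL(r,K)$ and $W^\dagger W=\omega^T-\omega$, then
\[
T=1+W\omega^{-1}W^\dagger
\]
is symplectic. Every symplectic $T$ with $\rank(T-1)=r$ has this form with $W$
injective. By Witt's theorem, its class is then determined by $\omega$. A change of
basis in $K^r$ replaces $\omega$ by a congruent matrix.

For $X\in\Sp(V)$ put $Y=TX$ and
\[
\Theta=\omega-W^\dagger X(z-X)^{-1}W
=\omega-\sum_{k\ge1}\bigl(f(w_i,X^kw_j)\bigr)_{ij}z^{-k}.
\]
The usual Schur complement identities, together with
$W^\dagger T=\omega^T\omega^{-1}W^\dagger$, give
\begin{equation}\label{theta}
\det\Theta=\det\omega\cdot\chi_Y/\chi_X,\qquad
\Theta^{-1}=\omega^{-1}+\omega^{-T}W^\dagger Y(z-Y)^{-1}W\omega^{-1}.
\end{equation}

Let $\mathcal A=K[z,z^{-1}]$, with involution $\bar z=z^{-1}$ and fixed ring $K[y]$, where
$y=z+z^{-1}$. Put $P_i=z^{-n}p_i\in K[y]$. For $\rho\in K(z)$, let $\res\rho$ be the constant
term of its expansion at $0$ minus that of its expansion at $\infty$. Then $\res\rho=0$
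if $\rho=\bar\rho$. Moreover, $\res(z^k\rho)=0$ for all $k\in\mathbb Z$ if and only if
$\rho\in\mathcal A$.

\subsection{Rank two}
Let $\rank(M-1)=2$, and let $\omega$ be the matrix attached to $M$. We look for a
Hermitian matrix
\[
G=\begin{pmatrix}a&b\\ \bar b&c\end{pmatrix},\qquad a,c\in K[y],\quad b\in\mathcal A,
\]
with the following properties:
\begin{enumerate}
\item[(i)] $G$ has degree $n$ in $z$, with leading coefficient $\omega$;
\item[(ii)] $\det G=\det\omega\cdot P_1P_2$;
\item[(iii)] the entries of $G$ generate the unit ideal of $\mathcal A$;
\item[(iv)] $Gu\notin P_1\mathcal A^2$ for all $0\ne u\in K^2$.
\end{enumerate}

Such a $G$ yields the required factorization. The form
$\res(\bar u^TGu'/P_1)$ on $\mathcal A^2$ is alternating, with radical
$\{u:Gu\in P_1\mathcal A^2\}$. By (ii), (iii) and the Smith normal form, the quotient by
the radical is isomorphic to $\mathcal A/(P_1)$. Identify it with $V$. Multiplication by
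$z$ is a cyclic symplectic map $X$ with $\chi_X=p_1$. The images $w_1,w_2$ of the unit
vectors are independent by (iv). The function $G/P_1$ has the values $\omega$ at $\infty$
and $\omega^T$ at $0$. Hence $W^\dagger W=\omega^T-\omega$ and $\Theta=G/P_1$. So $T=YX^{-1}$ is
conjugate to $M$, and $\chi_Y=p_2$ by \eqref{theta}. By \eqref{theta} again, the minimal
polynomial of $Y$ clears the denominators of
$\Theta^{-1}=\adj G/(\det\omega\cdot P_2)$. So $Y$ is cyclic by (iii).

Suppose that (i) and (ii) hold, but (iv) fails at $u$. Then $Gu/P_1$ is constant, so it
equals both $\omega u$ and $\omega^Tu$. It follows that
\begin{equation}\label{deg}
\omega=\omega^T,\qquad G=P_1\omega+\phi\,\gamma\gamma^T,\qquad
P_2=P_1+\phi\,\gamma^T\omega^{-1}\gamma
\end{equation}
for some $\phi\in K[y]$ and $0\ne\gamma\in K^2$. In particular $b=\bar b$.

\subsubsection{$\omega$ is not alternating}
We may assume that $\omega_{11}\ne0$. Let $E=\GF(Q)$ with $Q=q^n$. Choose $\alpha$ of degree
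$n$ over $K$ and not conjugate to $\alpha^{-1}$, for example a generator of $E^*$. Let
$z^na_0$ be the product of the minimal polynomials of $\alpha$ and $\alpha^{-1}$. Put
$a=\omega_{11}a_0$.

The map $b\mapsto(b(\alpha),b(\alpha^{-1}))$ sends the space of all
$b=\sum_{|k|\le n}b_kz^k$ onto $E^2$, with kernel $Ka_0$. The functional $b_n-b_{-n}$
vanishes on this kernel and changes sign under $b\mapsto\bar b$. So it equals
$\Tr_{E/K}\bigl(\theta(b(\alpha)-b(\alpha^{-1}))\bigr)$ for some $\theta\in E^*$. Put
$\Gamma=-\det\omega\cdot P_1(\alpha)P_2(\alpha)$. By (F3), the equation
\[
\Tr_{E/K}\bigl(\theta(u-\Gamma/u)\bigr)=\omega_{12}-\omega_{21}
\]
has at least $\bigl(Q-1-2(q-1)\sqrt Q\bigr)/q$ solutions $u\in E^*$. This number is
positive, and it exceeds 2 unless $(n,q)=(3,3)$.

For a solution $u$, choose $b$ with $b(\alpha)=u$, $b(\alpha^{-1})=\Gamma/u$ and
$b_n=\omega_{12}$. Then $b_{-n}=\omega_{21}$, and
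$c=(\det\omega\cdot P_1P_2+b\bar b)/a$ lies in $K[y]$. Conditions (i) and (ii) hold. So
does (iii), because $u\ne0$. If $(n,q)\ne(3,3)$, we can choose $u^2\ne\Gamma$. Then
$b\ne\bar b$, and (iv) holds.

Let $(n,q)=(3,3)$. By \eqref{deg} we may assume that $\omega$ is symmetric. Then $M=u(S)$
with $S$ of rank 2. If $\omega$ is isotropic, there is $w$ with $Mw\ne w$ and $f(w,Mw)=0$.
As in the proof of Theorem \ref{thm1}, $M$ then acts as a transvection on an invariant
Lagrangian, and Lemma \ref{lemA}(2) applies. If $\omega$ is anisotropic, \eqref{deg} would
give $a_0\in P_1+K(P_2-P_1)$, a set of at most three elements. The eight monic
irreducible cubics over $\GF(3)$ give four choices for $a_0$, so we can avoid this set.

\subsubsection{$\omega$ is alternating}
We may assume that $\omega_{12}=1$. By \eqref{deg}, condition (iv) can fail only if $q$ is
even and $P_1=P_2$. More generally, if $q$ is even and $P_1P_2=D^2$ with $D\in K[y]$, take
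\[
a=1,\qquad b=D+y,\qquad c=y^2 .
\]
Then (i)--(iii) hold. So does (iv), since $G-D\omega$ is not a multiple of a constant
matrix. In all other cases we need only (i)--(iii).

Write $F=p_1p_2=\sum F_kz^k$. Suppose that $F\equiv uu'\bmod z^{n+1}$ for polynomials
$u,u'$ of degree less than $n$ with constant term 1. Put
\[
a=1,\qquad b=z^nu(z^{-1})-z^{-n}u'(z),\qquad c=P_1P_2+b\bar b .
\]
Then $z^{2n}c\equiv F-uu'\equiv0\bmod z^{n+1}$, so $c$ has degree less than $n$, and
(i)--(iii) hold. Thus it suffices to find $u$ such that the coefficient of $z^n$ in
$F/u$ is zero.

For $u=1+u_1z+sz^{n-1}$, this coefficient is affine in $s$ with slope $2u_1-F_1$. This
settles the cases where $q$ is odd or $F_1\ne0$.

For even $q$ and $n\ge4$, take $u=1+u_1z+sz^{n-2}$. Up to a term independent of $s$, the
coefficient is $(F_2+u_1^2)s$ if $n>4$, and $(F_2+u_1^2)s+s^2$ if $n=4$. Choose
$u_1^2\ne F_2$ in the first case and $u_1^2=F_2$ in the second. Then the coefficient is a
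bijective function of $s$.

Finally, let $q$ be even, $n=3$ and $F_1=0$, and suppose that $P_1P_2$ is not a square.
Its derivative $c$ with respect to $y$ is nonzero and has degree at most 2. Choose
$s\in K$ such that $a=y+s$ is prime to $c$. Then $P_1P_2+ac$ has derivative zero, so it is
the square of a monic cubic $b\in K[y]$. Again (i)--(iii) hold. This proves Lemma
\ref{lemB}. \qed

\subsection{Transvections}
By (F1), the classes $\Omega_i$ are stable under conjugation by similitudes, and these
permute the transvections transitively. Also by (F1), we may take
$V=\mathcal A/(P_1)$ with the form $\res(\bar uu'/P_1)$, and we may let $X\in\Omega_1$ be
multiplication by $z$. We must decide whether $Y=TX\in\Omega_2$ for some
$T=1+v\,f(v,\cdot)$ with $v\notin(P_1)$.

Here $\Theta=v\bar v/P_1-k$, where $k\in K[y]$ is determined by $\Theta(\infty)=1$. By
\eqref{theta}, $\chi_Y=p_2$ if and only if
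\begin{equation}\label{norm}
v\bar v=P_2+kP_1\quad\text{for some }k\in K[y].
\end{equation}
Assume this. We claim that $Y$ is cyclic if and only if $P_1,v,\bar v,k$ have no common
zero.

Over $\bar K$, the equation $Yu=\alpha u$ reads $(z-\alpha)u=-f(v,zu)v$. Since $X$ is cyclic,
the solution space has dimension greater than 1 if and only if there are both a nonzero
solution with $f(v,zu)=0$ and a solution with $f(v,zu)=-1$. The first requires
$P_1(\alpha)=0$ and $u=P_1/(z-\alpha)$ up to a scalar, and then $f(v,zu)=-\bar v(\alpha)$. Given
the first, the second requires $v(\alpha)=0$, and we may take $u=v/(z-\alpha)$. Then
\[
f(v,zu)=\res\frac{z\,(k+P_2/P_1)}{z-\alpha}=-k(\alpha)-1 .
\]
The claim follows.

By the Chinese remainder theorem, we can solve \eqref{norm} separately in the
completion at each prime $\pi$ of $K[y]$ dividing $P_1$. Let $e_i$ be the multiplicity of
$\pi$ in $P_i$. As $p_1(\pm1)\neq0$, the prime $\pi$ is split or inert in $\mathcal A$. The inert
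primes correspond to the self-reciprocal irreducible factors of $p_1$.

If $\pi$ is split, take $v=(1,P_2)$ and $k=0$. Let $\pi$ be inert. Then the nonzero local
norms are exactly the elements of even valuation. If $e_2=0$, there is a solution with
$v$ a unit. If $e_2>0$, then $\pi$ divides $v$, so $k$ must be a unit. For $e_1\ne e_2$, the
right side of \eqref{norm} then has valuation $\min(e_1,e_2)$, and a solution exists if
and only if this is even. For $e_1=e_2$, take $v=0$. This gives condition (a).

The requirement $v\notin(P_1)$ is automatic if $p_1\ne p_2$. If $p_1=p_2$, we must meet it at
some $\pi$. This is possible at a split prime. At an inert prime we need
$v\bar v=(1+k)P_1$ with $k$ a unit and $\pi^{e_1}\nmid v$. This is impossible for $e_1=1$. For
$e_1\ge3$, take $v=\pi^{e_1-1}$. For $e_1=2$, we need $k$ and $1+k$ to be units. This fails
only if $K[y]/(\pi)$ has two elements, that is, if $q=2$ and $z\pi=z^2+z+1$. This gives
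condition (b) and proves Theorem \ref{thm2}(2). \qed

\subsection{Regular unipotent classes}\label{sec-ex}
We verify Example \ref{ex}(3). For a regular unipotent $X$, let $s(X)$ be the square
class of $f(v,(X-1)^{2n-1}v)$, where $v\notin(X-1)V$. It is a class invariant. Let
$T=m\perp1$ with $m\in\Sp(2,K)$ and $\det(m-1)\ne0$. Suppose that $X$ and $Y=TX$ are both
regular unipotent.

Let $j$ be maximal with $w_1,w_2\in(X-1)^jV$. Since $f(w_1,w_2)\ne0$, we have $j<n$. The
expansion $X(z-X)^{-1}=\sum_kX(X-1)^k(z-1)^{-k-1}$ shows that $\Theta$ has a pole of order
$2n-2j$ at $1$. Its leading coefficient is $-(-1)^js(X)\gamma\gamma^T$ with $\gamma\ne0$. In the
same way, \eqref{theta} shows that $\Theta^{-1}$ has a pole of order $2n-2j'$ with leading
coefficient $(-1)^{j'}s(Y)\gamma'\gamma'^T$.

But $\Theta^{-1}=\adj\Theta/\det\omega$. So $j=j'$, and $\det\omega$ lies in the square class
$-s(X)s(Y)$. So does $\det(m-1)=f(w_1,w_2)^2/\det\omega$. Since
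$\det(m-1)=2-\operatorname{tr}m$ takes every nonzero value, some $T$ is missed. \qed

\end{document}
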